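\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\thref}[1]{Theorem~\ref{th:#1}}
\newcommand{\seref}[1]{Section~\ref{se:#1}}
\newcommand{\leref}[1]{Lemma~\ref{le:#1}}
\newcommand{\prref}[1]{Proposition~\ref{pr:#1}}
\newcommand{\coref}[1]{Corollary~\ref{co:#1}}
\def\ot{\otimes}
\def\ov{\overline}
\def\Om{\Omega}
\def\Oc{\mathcal O}
\def\Ac{\mathcal A}
\def\mfp{\mathfrak p}
\def\mfm{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
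\DeclareMathOperator{\pd}{pd}

\begin{document}
\title[Noetherian wreath products]{A Hilbert basis theorem for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finitely generated connected graded algebras over a field, and let $\psi:B\ot A\to A\ot B$ be a bijective twisting map that respects both gradings. We prove that the twisted tensor product is noetherian if $A$ and $B$ are commutative. More generally, it is enough that, over finite fields, $A$ reduces to stably noetherian algebras of polynomial growth and $B$ to algebras that are finite over their centres. The result extends to wreath products with a leading term of this form. It follows that the Artin-Schelter conjecture holds for iterated twisted tensor products of polynomial rings along such maps, and that iterated double Ore extensions generated in degree one are noetherian. So is every algebra generated by finitely many pairwise permutable, finite dimensional, commutative subspaces. The proof uses Trofimov's version of Gromov's theorem on polynomial growth.
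\end{abstract}
\maketitle

\section*{Introduction}
Let $A$ be an algebra over a field $k$, and let $X$ be a vector space. Bulacu and Caenepeel \cite{bc} showed that the $A$-ring structures on the left module $A\ot X$ are the wreath products of Lack and Street \cite{ls}. Twisted tensor products, Ore extensions, smash products and crossed products are all of this form. Suppose that $X$ is itself an algebra, say a polynomial ring. One of the first things to ask about such a product is whether Hilbert's basis theorem survives. The classical argument with leading coefficients applies when the rule $\psi:X\ot A\to A\ot X$ for moving the variables past $A$ is invertible and triangular. In general $\psi$ mixes the variables, and the leading coefficients of a left ideal need not form a left ideal of $A$.

The difficulty appears as soon as there are two variables. Zhang and Zhang \cite{zz1} introduced double Ore extensions, proved that they preserve Artin-Schelter regularity, and left open whether they preserve the noetherian property. In \cite{zz2} they settled the case where $A$ is a quadratic regular algebra of dimension two, by a classification into 26 families. Van den Bergh \cite{vdb} proved that noncommutative $\mathbb P^1$-bundles over smooth commutative schemes are noetherian. To our knowledge, the answer was unknown for twisted tensor products of two commutative polynomial rings in arbitrarily many variables. Such products are a source of regular algebras, see \cite{dl,szl}. The question is thus a case of the conjecture, going back to Artin and Schelter \cite{as}, that regular algebras are noetherian domains.

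In this paper we prove a basis theorem that requires no triangularity. Here is its simplest form, see \coref{perm}. \emph{If an algebra is generated by finite dimensional subspaces $V_1,\dots,V_r$, each consisting of commuting elements, and $V_iV_j=V_jV_i$ for all $i,j$, then it is noetherian.}

The general statement concerns bigraded algebras $E=AB=BA$. Assume first that $k$ is finite, that $A$ is stably noetherian of polynomial growth, and that $B$ is finite over its centre $Z$. We show in \thref{finite} that the twist disappears up to finite extensions: there is an algebra that is finite over $E$ and also over the ordinary tensor product $A\ot Z$. Specialization then gives the basis theorem over any field, for factorizations in \thref{main} and for wreath products in \thref{wreath}. In \seref{regular} we deduce that iterated twisted tensor products of polynomial rings, and of many other regular algebras, are Auslander regular, Cohen-Macaulay noetherian domains.

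The main work is done in \seref{weights}. As a $Z$-bimodule, $E$ is supported on a union of finite correspondences on ${\rm Spec}\,Z$. We lift these to automorphisms of the algebraic closure of the function field, and use the growth of $E$ to construct vertex-transitive graphs of polynomial growth. Trofimov's theorem \cite{tr}, which rests on Gromov's \cite{gr}, then bounds the separable degrees of the correspondences. A growth argument bounds their inseparable degrees. Over a finite field, only finitely many homogeneous correspondences have bounded degree.

Several ingredients have a history. The finiteness condition that we put on $Z\subseteq E$ is that of a Harish-Chandra subalgebra \cite{dfo}. Polynomial growth of correspondences was studied by Veselov \cite{ve}, the generic graph of a correspondence of curves by Krishnamoorthy \cite{kr}, and the growth of degrees under a single field automorphism by Chatzidakis and Hrushovski \cite{ch}. Specialization as a way to prove that a graded algebra is noetherian is found in \cite{atv1} and in de Jong's theorem \cite[Section 5]{asz}. Algebras with PI reductions are used in \cite{ew}.

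Applications are collected in \seref{examples}, together with two examples showing that the hypotheses on $\psi$ are needed. Over $\ov{\mathbb F}_p$ our results apply to every noetherian connected graded algebra $A$ of polynomial growth. Over other fields we need a condition on the reductions of $A$, and we do not know whether it can be removed.

\section{Preliminaries}\label{se:prelim}
\subsection{Wreaths and factorizations}
We work over a field $k$. Modules are left modules, and a noetherian ring is noetherian on both sides. An algebra $A$ is \emph{stably noetherian} if $A\ot F$ is noetherian for every field $F\supseteq k$. Gradings are by $\mathbb N$. A \emph{connected algebra} is a finitely generated graded algebra with $A_0=k$. We write $\GK$ for the Gelfand-Kirillov dimension, so that polynomial growth means $\GK A<\infty$.

A wreath in the category of vector spaces consists of an algebra $A$, a vector space $X$ and linear maps
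\[
\psi:X\ot A\to A\ot X,\qquad \zeta:X\ot X\to A\ot X,\qquad \sigma:k\to A\ot X.
\]
Write $\psi(x\ot b)=b_\psi\ot x_\psi$, with summation understood. By \cite{bc}, the wreath axioms say that $A\ot X$ is an $A$-ring with unit $\sigma(1)$, right action given by $\psi$, and multiplication
\[
(a\ot x)(b\ot y)=ab_\psi\,\zeta(x_\psi\ot y).
\]
This is the wreath product $A\#_{\psi,\zeta,\sigma}X$. If $X$ is an algebra, $\zeta(x\ot y)=1\ot xy$ and $\sigma(1)=1\ot1$, we obtain the twisted tensor product $A\#_\psi X$ of \cite{csv}. If $A$ and $X$ are connected algebras, we call $\psi$ \emph{admissible} if it maps $X_j\ot A_i$ bijectively onto $A_i\ot X_j$, for all $i,j$.

\begin{definition}
A \emph{factorization} $E=AB=BA$ is a bigraded algebra $E=\bigoplus_{i,j\geq0}E_{i,j}$ such that $A=\bigoplus_iE_{i,0}$ and $B=\bigoplus_jE_{0,j}$ are connected algebras and
\[
E_{i,j}=A_iB_j=B_jA_i\quad\text{for all }i,j.
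\]
\end{definition}

A factorization is a connected algebra for the total degree. The factorizations for which multiplication $A\ot B\to E$ is bijective are the twisted tensor products with admissible $\psi$. Wreaths allow us to add terms of lower order.

\begin{definition}
A wreath is \emph{of Ore type} if $A$ and $X$ are connected algebras, $\sigma(1)=1\ot1$, and there is an admissible $\psi_0$ such that
\[
(\psi-\psi_0)(x\ot a)\in A\ot X_{<j},\qquad \zeta(x\ot y)-1\ot xy\in A\ot X_{<j+l},
\]
for $a\in A$, $x\in X_j$ and $y\in X_l$. It is \emph{homogeneous} if moreover $\psi$ and $\zeta$ preserve the total degree.
\end{definition}

For a wreath of Ore type, the subspaces $A\ot X_{\leq j}$ filter the wreath product, and
\begin{equation}\label{eq:gr}
\gr(A\#_{\psi,\zeta,\sigma}X)=A\#_{\psi_0}X.
\end{equation}

\subsection{Integral bimodules}
Let $Z$ be a finitely generated commutative algebra. A $Z$-bimodule $M$ is \emph{finite} if it is finitely generated on each side. We call $M$ \emph{integral} if the image of $Z\ot Z$ in $\End_k(M)$ is integral, or equivalently finite, over each of the two factors.

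\begin{lemma}\label{le:integral}
Finite bimodules are integral. The class of integral bimodules is closed under subquotients, extensions and tensor products over $Z$. If $Z$ is finite over a subalgebra $Z'$, then a $Z$-bimodule is integral if and only if it is integral as a $Z'$-bimodule.
\end{lemma}

\begin{proof}
The first assertion is the Cayley-Hamilton theorem. The case of subquotients is clear, and for an extension we multiply two monic equations. On $M\ot_ZN$ there are three commuting actions of $Z$, and any two adjacent ones are integral over each other. So the remaining assertions follow from the transitivity of integrality.
\end{proof}

\subsection{Results from the literature}
A ring $S\supseteq R$ is a \emph{finite centralizing extension} of $R$ if it is generated as an $R$-module by finitely many elements that commute with $R$.

\begin{theorem}[Formanek and Jategaonkar \cite{fj}]\label{th:fj}
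Let $S$ be a finite centralizing extension of $R$. Then every noetherian $S$-module is a noetherian $R$-module. In particular, $R$ is a noetherian ring if $S$ is.
\end{theorem}

A noetherian module has a Krull dimension, which depends only on its lattice of submodules. A nonzero module of Krull dimension $\alpha$ is \emph{$\alpha$-critical} if its proper quotients have dimension less than $\alpha$. Every nonzero noetherian module has a critical submodule, and nonzero submodules of an $\alpha$-critical module are $\alpha$-critical. The dimension of an extension is the maximum of the dimensions of the two ends. For these facts see \cite[Chapter 6]{mr}.

\begin{theorem}[Trofimov \cite{tr}]\label{th:trofimov}
Let $\Gamma$ be a connected, locally finite, vertex-transitive graph of polynomial growth. There is an $\Aut(\Gamma)$-invariant partition of the vertices into finite blocks such that the automorphism group of the quotient graph is finitely generated, virtually nilpotent, and has finite vertex stabilizers.
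\end{theorem}

All blocks have the same size. Hence \emph{the orbits of a vertex stabilizer in $\Aut(\Gamma)$ have bounded cardinality}. This is the only consequence that we will use.

Let $A$ be a noetherian connected algebra of finite global dimension. For a finitely generated module $N$ on either side, put $j(N)=\inf\{i\mid \Ext^i_A(N,A)\neq0\}$. Then $A$ is \emph{Auslander regular} if $j(N')\geq i$ for all submodules $N'$ of all $\Ext_A^i(N,A)$. It is \emph{Cohen-Macaulay} if $j(N)+\GK N=\GK A<\infty$ for all $N\neq0$. Both conditions can be tested on graded modules, and together they imply that $A$ is Artin-Schelter regular, see \cite{le}.

\begin{theorem}[Stafford and Zhang \cite{sz}]\label{th:sz}
A noetherian connected PI algebra of finite global dimension $d$ is an Auslander regular, Cohen-Macaulay domain of Gelfand-Kirillov dimension $d$, and is finite over its centre.
\end{theorem}

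\section{Commutative subalgebras and their weights}\label{se:weights}
In this Section, $k$ is a finite field of characteristic $p$, and $E$ is a finitely generated graded algebra of polynomial growth. We fix a commutative connected graded subalgebra $Z\subseteq E$ with the following two properties.
\begin{itemize}
\item[(H1)] The $Z$-bimodule $ZeZ$ is finite, for every $e\in E$.
\item[(H2)] For every field $F\supseteq k$, the ascending chain condition holds for the left ideals of $E\ot F$ that are stable under right multiplication by $Z$.
\end{itemize}
Our goal is \thref{core}, which says that $E$ is an integral $Z$-bimodule. Until we reach it, we also assume that $Z$ is a polynomial ring in $d$ homogeneous variables.

By (H1), we can choose a finite dimensional graded generating subspace $W\ni1$ of $E$ such that $M:=ZW=WZ$. Then $M^n=ZW^n=W^nZ$, with $M^0=Z$, and $w(n)=\dim W^n$ is bounded by a polynomial.

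Let $K$ be the fraction field of $Z$, let $\Om$ be an algebraic closure of $K$, and let $\xi:Z\to\Om$ be the inclusion. The separable closure in $\Om$ of a subfield $L$ is denoted by $L^s$. An algebra map $\eta:Z\to\Om$ gives a graded algebra map
\[
\hat\eta:Z\to\Om[t],\qquad \hat\eta(z)=\eta(z)t^m\quad(z\in Z_m).
\]
Let $\Om^+$ be the integral closure of $\hat\xi(Z)$ in $\Om[t]$. Automorphisms of $\Om$ act on $\Om[t]$ coefficientwise, and we put
\[
G=\{g\in\Aut(\Om/k)\mid g(\Om^+)=\Om^+\}.
\]
This group contains $\Aut(\Om/K)$.

A \emph{weight} of a $Z\ot\Om$-module $U$ is an algebra map $\eta:Z\to\Om$ that has an eigenvector, that is, an element $0\neq u\in U$ with $zu=\eta(z)u$ for all $z\in Z$. Let $\wt(U)$ be the set of weights. We denote by $\Oc$ the class of noetherian $E\ot\Om$-modules that are unions of finite dimensional $Z\ot\Om$-submodules and have all their weights in the orbit $G\xi$. These modules are direct sums of generalized weight spaces, so $\Oc$ is closed under subquotients.

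For $g\in G$, a \emph{$g$-map} between $E\ot\Om$-modules is an $E$-linear map $f$ with $f(\lambda u)=g(\lambda)f(u)$ for $\lambda\in\Om$. A map is \emph{semilinear} if it is a $g$-map for some $g\in G$. The kernel and the image of a $g$-map are submodules, and it sends the generalized weight space of $\eta$ into that of $g\eta$.

The module that interests us is
\[
V=E\ot_Z\Om=\bigcup_nV_n,\qquad V_n=M^n\ot_Z\Om,\qquad \dim_\Om V_n\leq w(n).
\]
An eigenvector $u\in U$ of weight $g\xi$ defines a $g$-map
\begin{equation}\label{eq:verma}
V\to U,\qquad e\ot\lambda\mapsto g(\lambda)eu,
\end{equation}
whose image is the submodule generated by $u$.

\begin{lemma}\label{le:weights}
We have $V\in\Oc$. If $\eta\in\wt(V_n)$, then the compositum $K\eta(K)$ has degree at most $w(n)$ over $K$ and over $\eta(K)$.
\end{lemma}

\begin{proof}
The inverse images in $E\ot\Om$ of the submodules of $V$ are stable under right multiplication by $Z$. Thus $V$ is noetherian, by (H2).

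Let $C_n$ be the image of $Z\ot Z$ in $\End_k(M^n)$. This is a graded ring, finite over both factors. If $\eta\in\wt(V_n)$, then $\eta\ot\xi:Z\ot Z\to\Om$ factors through $C_n$, and therefore so does $\hat\eta\ot\hat\xi$. It follows that $\hat\eta(Z)$ and $\hat\xi(Z)$ have the same integral closure in $\Om[t]$. In particular, $\Om$ is algebraic over $\eta(Z)$. Comparing transcendence degrees, we see that $\eta$ is injective and extends to an automorphism $g$ of $\Om$. The equality of the integral closures means that $g\in G$.

Let $\mfp$ be the kernel of $\eta\ot\xi:C_n\to\Om$. Its residue field is $K\eta(K)$, and is obtained from $C_n/\mfp$ by inverting the nonzero elements of either copy of $Z$. Since $M^n$ is a faithful finite $C_n$-module, $M^n\ot_{C_n}K\eta(K)$ is nonzero. It is spanned by the image of $W^n$, over $K$ as well as over $\eta(K)$. This gives both bounds.
\end{proof}

The finiteness of $k$ enters through the next lemma.

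\begin{lemma}\label{le:northcott}
For each $D$, only finitely many $\eta\in G\xi$ satisfy $[K\eta(K):K]\leq D$.
\end{lemma}

\begin{proof}
Suppose that $c\in K$ and $ct^m\in\Om^+$. Then $c^r+z_1c^{r-1}+\dots+z_r=0$ for some $z_i\in Z_{mi}$. As $Z$ is integrally closed, $c\in Z$. Looking at the highest and the lowest homogeneous components of $c$, we find that $c\in Z_m$.

Now let $z\in Z_m$ be one of the variables, and let $\eta\in G\xi$. Every $K$-conjugate $x$ of $\eta(z)$ satisfies $xt^m\in\Om^+$. Hence the $i$-th coefficient of the minimal polynomial of $\eta(z)$ over $K$ lies in the finite set $Z_{mi}$. If this polynomial has degree at most $D$, there are finitely many possibilities for $\eta(z)$.
\end{proof}

For $U\in\Oc$, let $S(U)$ be the set of $g\in G$ for which there is an injective $g$-map $U\to U$. We will show that finitely many such automorphisms generate a group with finite orbits on $G\xi$.

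Let $U$ be a nonzero quotient of $V$, and let $U_n$ be the image of $V_n$. The kernel of $V\to U$ has finitely many generators, and they lie in $E\ot_ZL$ for some finite extension $L$ of $K$. Each $g$ in the group $N_0=\Aut(\Om/L)$ therefore induces a bijective $g$-map of $U$ that preserves every $U_n$. Fix $g_1,\dots,g_r\in S(U)$, and put
\[
\Sigma=N_0\{1,g_1^{\pm1},\dots,g_r^{\pm1}\}N_0,\qquad \Sigma^0=N_0,\qquad N=\bigcup_j\Sigma^j.
\]
Then $N$ is a subgroup of $G$. The coset $gN_0$ determines, and is determined by, the restriction of $g$ to $L$.

\begin{lemma}\label{le:growth}
There is a polynomial $Q$ such that, for all $j\geq0$,
\[
|\Sigma^j/N_0|\leq Q(j)\qquad\text{and}\qquad [Lg(L):L]\leq Q(j)\quad\text{for }g\in\Sigma^j.
\]
\end{lemma}

\begin{proof}
Let $\chi_n(\eta)$ be the dimension of the generalized $\eta$-weight space of $U_n$. This is a finitely supported function on $G\xi$, and its $\ell^1$-norm is $h(n)=\dim_\Om U_n\leq w(n)$. The group $G$ acts on such functions by isometries, and $N_0$ fixes $\chi_n$.

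Choose injective $g_i$-maps $f_i:U\to U$, and $c\geq1$ such that $f_i(U_0)\subseteq U_c$ for all $i$. Then $f_i(U_{n-c})\subseteq U_n$ for $n\geq c$. So $g_i\chi_{n-c}$ is bounded above by $\chi_n$, as well as by $g_i\chi_n$. It follows that $\|g_i\chi_n-\chi_n\|\leq2(h(n)-h(n-c))$, and the triangle inequality gives
\begin{equation}\label{eq:folner}
\|g\chi_n-\chi_n\|\leq2j\,(h(n)-h(n-c))\qquad(g\in\Sigma^j).
\end{equation}

If $j$ is large, then some $n\in\{c,2c,\dots,j^2c\}$ satisfies $h(n)-h(n-c)<h(n)/j$. Indeed, otherwise $h(j^2c)\geq(1-1/j)^{-j^2}\geq 2^j$, which polynomial growth forbids. Fix this $n$, and take $g\in\Sigma^j$. By \eqref{eq:folner} we have $\|g\chi_n-\chi_n\|<2h(n)$, so the supports of the two functions meet. Thus
\[
g\eta=\eta'\quad\text{for some }\eta,\eta'\in\wt(V_n).
\]
There are at most $w(n)^2$ such pairs. \leref{weights} shows that
\[
[L\eta(K):\eta(K)]\leq[L:K]\,w(n).
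\]
A pair prescribes $g$ on $\eta(K)$, and so leaves at most $[L:K]\,w(n)$ choices for $g|_L$. Moreover,
\[
[Lg(L):L]\leq[L\eta'(K):L]\,[g(L)\eta'(K):\eta'(K)]\leq[L:K]\,w(n)^2.
\]
Both quantities in the statement are therefore at most $[L:K]\,w(j^2c)^3$ for large $j$. The sets $\Sigma^j$ increase with $j$, so this also bounds them for small $j$.
\end{proof}

\begin{proposition}\label{pr:orbits}
Let $U$ be a nonzero quotient of $V$. Any subgroup of $G$ generated by finitely many elements of $S(U)$ has finite orbits on $G\xi$.
\end{proposition}

\begin{proof}
We keep the above notation. Join two distinct cosets $gN_0$ and $g'N_0$ in $N/N_0$ if $g^{-1}g'\in\Sigma$. We obtain a connected graph on which $N$ acts transitively. It is locally finite and of polynomial growth, by \leref{growth}. The cardinality of the $N_0$-orbit of $gN_0$ is the separable degree of $Lg(L)$ over $L$. According to \thref{trofimov}, these separable degrees are bounded as $g$ runs through $N$.

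We turn to the inseparable degrees. Let $F_j$ be the separable closure of the compositum of the fields $g(L)$, $g\in\Sigma^j$. Let $q$ be the largest power of $p$ that does not exceed $Q(j)$. By \leref{growth}, the $q$-th powers of the elements of these fields $g(L)$ lie in $F_0=L^s$. Hence $F_j\subseteq F_0^{1/q}$. The field $L$ is finitely generated of transcendence degree $d$ over a perfect field, so
\[
[F_j:F_0]\leq q^d\leq Q(j)^d.
\]
In a strictly increasing tower the degrees grow at least like $2^j$. Therefore $F_{j+1}=F_j$ for some $j$. For $g\in\Sigma$ we then have $g(F_j)\subseteq F_{j+1}=F_j$, and consequently $g(L)\subseteq F_j$ for all $g\in N$. The inseparable degree of $Lg(L)$ over $L$ equals $[F_0g(L):F_0]$, and so it is at most $[F_j:F_0]$.

We conclude that $[Kg(K):K]$ is bounded for $g\in N$. By \leref{northcott}, $N\xi$ is finite. An embedding of $K$ has finitely many extensions to $L$, so $N/N_0$ is finite. Finally, $N_0$ has finite orbits on $G\xi$, because $Z$ is finitely generated and $\Om$ is algebraic over $L$.
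\end{proof}

In order to apply this, we need a module with many injective semilinear endomorphisms. The following lemma adapts the usual arguments with uniform ideals in a prime Goldie ring.

\begin{lemma}\label{le:critical}
Suppose that $\wt(V)$ is infinite. Then there are a quotient $U$ of $V$ and elements $t_1,\dots,t_s\in G$ such that $\wt(U)$ is infinite and
\[
\wt(U)\subseteq\bigcup_{i=1}^sS(U)\,t_i^{-1}\xi.
\]
\end{lemma}

\begin{proof}
Call a nonzero module in $\Oc$ \emph{large} if each of its nonzero submodules has infinitely many weights. An example is the quotient of $V$ by its largest submodule with finitely many weights. For $Y\in\Oc$, let $J(Y)\subseteq V$ be the intersection of the kernels of all semilinear maps $V\to Y$. Choose a large module $Y_0$ for which $J=J(Y_0)$ is maximal, and put $\ov V=V/J$. By \eqref{eq:verma}, $\ov V\neq0$.

Every nonzero submodule of $\ov V$ has a nonzero semilinear map to $Y_0$, so $\ov V$ is large. Every semilinear map $V\to\ov V$ kills $J$, as we see by composing it with the semilinear maps $\ov V\to Y_0$. By maximality, $J(Y)=J$ for every nonzero submodule $Y$ of $\ov V$. In other words:
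\begin{itemize}
\item[($*$)] for nonzero submodules $Y,Y'\subseteq\ov V$, there is a semilinear map $f:\ov V\to Y$ with $f(Y')\neq0$.
\end{itemize}

Take a submodule of $\ov V$ that is $\alpha$-critical for some $\alpha$, and is generated by an eigenvector. By \eqref{eq:verma}, it is the image of a quotient $U$ of $V$ under a semilinear bijection. Thus $U$ is large and $\alpha$-critical, and we may use it as $Y$ or $Y'$ in ($*$). A module of Krull dimension less than $\alpha$ has no nonzero semilinear map to $U$. In particular, every nonzero semilinear map $U\to U$ is injective.

Put $Y_1=\ov V$. As long as $Y_i\neq0$, two applications of ($*$) give semilinear maps
\[
\iota_i:U\to Y_i,\qquad f_i:\ov V\to U,\qquad f_i\iota_i\neq0,
\]
and we set $Y_{i+1}=Y_i\cap\ker f_i$. As $f_i\iota_i$ is injective, $\iota_i(U)\cap Y_{i+1}=0$. So the sum of the $\iota_i(U)$ is direct, and the process ends with $Y_{s+1}=0$ for some $s$. The map $f_i$ induces a semilinear injection
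\[
Y_i/(Y_{i+1}+\iota_i(U))\longrightarrow U/f_i\iota_i(U),
\]
whose target has Krull dimension less than $\alpha$. Hence $\ov V/\sum_i\iota_i(U)$ has Krull dimension less than $\alpha$.

Let $\iota_i$ be a $t_i$-map, and let $g\xi$ be a weight of $U$. The map \eqref{eq:verma} induces a nonzero $g$-map $f:\ov V\to U$. By what we have just shown, $f\iota_i\neq0$ for some $i$. Then $f\iota_i$ is injective, and $gt_i\in S(U)$.
\end{proof}

\begin{proposition}\label{pr:finiteweights}
The set $\wt(V)$ is finite.
\end{proposition}

\begin{proof}
Assume the contrary, and take $U$ and $t_1,\dots,t_s$ from \leref{critical}. Put $t_0=1$, let $H$ be the group generated by $S(U)$, and consider the finite sets
\[
\Phi=\{t_i^{-1}\xi\mid0\leq i\leq s\},\qquad \Theta=\bigcup_{i=0}^st_i^{-1}\wt(V_1).
\]
We know that $\wt(U)\subseteq H\Phi$. There is a subgroup $H'$, generated by finitely many elements of $S(U)$, such that $\Theta\cap H\Phi\subseteq H'\Phi$. We claim that $\wt(U_n)\subseteq H'\Phi$ for all $n$. This contradicts the choice of $U$, since $H'\Phi$ is finite by \prref{orbits}.

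The only weight of $U_0$ is $\xi$. Suppose that the claim holds for $n$, and let $\eta'\in\wt(U_{n+1})$. Since $U_{n+1}$ is a quotient of $M\ot_ZU_n$, there is $\eta\in\wt(U_n)$ such that $\eta'$ is a weight of $M\ot_{Z,\eta}\Om$. Write $\eta=ht_i^{-1}\xi$ with $h\in H'$. The bijection $1\ot ht_i^{-1}:V_1\to M\ot_{Z,\eta}\Om$ shows that $\eta'\in ht_i^{-1}\wt(V_1)$. Thus $h^{-1}\eta'\in\Theta\cap H\Phi\subseteq H'\Phi$, and $\eta'\in H'\Phi$.
\end{proof}

It remains to bound the sizes of the Jordan blocks.

\begin{lemma}\label{le:jordan}
The image of $Z\ot\Om$ in $\End_\Om(V)$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $P$ be a finite dimensional $Z\ot\Om$-module with a single weight $\eta\in G\xi$. The image $\Ac_P$ of $Z\ot\Om$ in $\End_\Om(P)$ is a local artinian algebra with residue field $\Om$. By Hensel's lemma, there is a unique ring map
\[
\rho_P:\eta(K)^s\to\Ac_P
\]
that lifts the inclusion into $\Om$ and sends $\eta(z)$ to the action of $z$. By uniqueness, it is compatible with finite direct sums and quotients.

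Put $F=\bigcap_{\eta\in\wt(V)}\eta(K)^s$. By \prref{finiteweights}, there is a power $q$ of $p$ such that $\eta(K)^q\subseteq F$ for all $\eta\in\wt(V)$. Let $C$ be the image of $Z\ot Z$ in $\End_k(M)$. Choose a power $q'$ of $p$ such that $c^{q'}=0$ for every nilpotent $c\in C$. We show by induction on $n$ that every generalized weight space $P$ of $V_n$ satisfies
\begin{equation}\label{eq:hensel}
\rho_P(x)^{q'}=x^{q'}\qquad(x\in F).
\end{equation}

For $V_0=\Om$ this is clear. The generalized $\eta'$-weight space of $V_{n+1}$ is a quotient of the direct sum of the generalized $\eta'$-weight spaces $P'$ of the modules $M\ot_ZP$, where $P$ runs through the generalized weight spaces of $V_n$. So it is enough to prove \eqref{eq:hensel} for such a nonzero $P'$. Let $\eta$ be the weight of $P$.

The ring $C\ot\Om$ acts on $P'$ through a commutative local artinian algebra $\Ac$, which contains both $\rho_{P'}(x)$ and $1\ot\rho_P(x)$. Let $\mfp$ be the kernel of the residue map $\eta'\ot\eta:C\to\Om$. Since $\eta$ is injective and $C$ is finite over the second copy of $Z$, the prime $\mfp$ is minimal. The map $C\to\Ac$ factors through $C_\mfp$. Hence $\mfp\Ac$ is generated by nilpotent elements of $C$, and each of its elements has zero $q'$-th power.

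Now $\Ac/\mfp\Ac$ is an algebra over the field $\eta'(K)\eta(K)$. Its structure map has a unique extension to the separable closure that lifts the in\-clu\-sion into $\Om$. Again by uniqueness, this extension agrees with $\rho_{P'}$ on $\eta'(K)^s$ and with $1\ot\rho_P$ on $\eta(K)^s$. For $x\in F$ we deduce that $\rho_{P'}(x)-1\ot\rho_P(x)\in\mfp\Ac$. Therefore
\[
\rho_{P'}(x)^{q'}=1\ot\rho_P(x)^{q'}=x^{q'},
\]
and the induction is complete.

Taking $x=\eta(z)^q$ in \eqref{eq:hensel}, we see that $(z-\eta(z))^{qq'}$ kills the generalized $\eta$-weight space of $V$, for every $z\in Z$. As there are finitely many weights and $Z$ is finitely generated, the lemma follows.
\end{proof}

We can now drop the assumption that $Z$ is a polynomial ring, and prove the main result of this Section.

\begin{theorem}\label{th:core}
Let $E$ be a finitely generated graded algebra of polynomial growth over a finite field. Let $Z$ be a commutative connected graded subalgebra satisfying {\rm(H1)} and {\rm(H2)}. Then $E$ is an integral $Z$-bimodule.
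\end{theorem}

\begin{proof}
The hypotheses pass to graded quotients, and $E$ has the ascending chain condition on ideals. So we may assume that $E/I$ is integral for every nonzero graded ideal $I$. By graded Noether normalization, $Z$ is finite over a polynomial subalgebra $Z'$ in $d$ homogeneous variables. Condition (H1) holds for $Z'$. So does (H2), by \thref{fj} applied to $E\ot F\ot Z'\subseteq E\ot F\ot Z$. In view of \leref{integral}, we may assume that $Z=Z'$.

A finite graded $Z$-bimodule $P$ is torsion on the left if and only if it is torsion on the right, since both conditions say that $\dim P_{\leq n}=o(n^d)$. By (H1), the left and right $Z$-torsion submodules of $E$ coincide. They form a graded ideal $T$. By (H1) and (H2), every ideal of $E$ has the form $EP$ for a finite sub-bimodule $P$.

Suppose that $T\neq0$. Writing $T=EP$, we find a nonzero homogeneous $z\in Z$ with $Tz=0$. The ideal $I=EzE$ satisfies $TI=0$. If $I=EP'$ with $P'$ finite, then $I$ is a quotient of $(E/T)\ot_ZP'$, and so is integral. Since $E/I$ is integral too, so is $E$.

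Suppose that $T=0$, so that $E\subseteq V$. By \leref{jordan}, there is an $n$ such that $V_n$ and $V$ have the same annihilator in $Z\ot\Om$. Hence every element of $Z\ot Z$ that kills $M^n$ also kills $E$. As $M^n$ is integral, so is $E$.
\end{proof}

\section{The basis theorem}\label{se:basis}
We first apply \thref{core} to factorizations. Recall that if a connected algebra is finite over its centre, then the centre is again a connected algebra, by the Artin-Tate lemma.

\begin{theorem}\label{th:finite}
Let $E=AB=BA$ be a factorization over a finite field. Assume that $A$ is stably noetherian of polynomial growth, and that $B$ is finite over its centre $Z$. Then $E$ has a finite centralizing extension $\widetilde E$ that is a finite module, on both sides, over a homomorphic image of $A\ot Z$. Consequently:
\begin{itemize}
\item[(i)] $E\ot S$ is noetherian for every algebra $S$ such that $A\ot S$ is noetherian;
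\item[(ii)] $E$ is a PI algebra if $A$ is.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\dim E_{i,j}\leq\dim A_i\dim B_j$, the algebra $E$ has polynomial growth. Each $A_iB=BA_i$ is a finite $Z$-bimodule, which gives (H1). Let $Z$ act on $E=AB$ by right multiplication. Then $E\ot F$ is a finite module over the noetherian ring $A\ot F\ot Z$, which gives (H2). By \thref{core}, $E$ is an integral $Z$-bimodule.

Identify $E$ with the algebra of left multiplications in $\End_k(E)$. Let $Z'$ be the algebra of right multiplications by elements of $Z$, and put $\widetilde E=EZ'$. Then $Z'$ is central in $\widetilde E$, and $ZZ'$ is finite over $Z$ and over $Z'$. The first property shows that $\widetilde E$ is a finite centralizing extension of $E$. The second shows that $BZ'=\sum_ib_iZ'$ for finitely many $b_i\in B$. Hence
\[
\widetilde E=\sum_i(AZ')b_i=\sum_ib_i(AZ').
\]

If $A\ot S$ is noetherian, then so are $A\ot Z\ot S$ and $\widetilde E\ot S$, and (i) follows from \thref{fj}. If $A$ is PI, then so is $AZ'$. A ring that is a finite module over a PI subring is PI, see \cite[Section 13.4]{mr}, and this proves (ii).
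\end{proof}

For the rest of the paper, $k$ is an arbitrary field.

\begin{definition}
A \emph{model} of a connected $k$-algebra $A$ consists of a finitely generated subring $R\subseteq k$, a finitely presented connected graded $R$-algebra $A_R$, and a graded surjection $A_R\ot_Rk\to A$. Its \emph{closed fibres} are the algebras $A_R/\mfm A_R$ over the finite fields $R/\mfm$, where $\mfm$ is a maximal ideal. We say that
\begin{itemize}
\item[(i)] $A$ has \emph{noetherian reduction} if it has a model whose closed fibres are stably noetherian of polynomial growth;
\item[(ii)] $A$ has \emph{finite reduction} if it has a model whose closed fibres are finite over their centres.
\end{itemize}
\end{definition}

Finite reduction implies noetherian reduction, and both pass to graded quotients. We are free to enlarge $R$, since the new closed fibres are scalar extensions of old ones. The proof of the next lemma is the familiar specialization argument, compare \cite[Section 5]{asz}.

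\begin{lemma}\label{le:reduction}
Let $A$ be a connected algebra.
\begin{itemize}
\item[(i)] If $A$ has noetherian reduction, then it is stably noetherian of polynomial growth.
\item[(ii)] If $k=\ov{\mathbb F}_p$ and $A$ is noetherian of polynomial growth, then $A$ has noetherian reduction.
\item[(iii)] If $A$ is finite over its centre, then it has finite reduction.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be a valuation ring with fraction field $F$ and residue field $\kappa$, and let $\Lambda$ be a finitely generated connected graded $O$-algebra. We claim that $\Lambda\ot_OF$ is noetherian if $\Lambda\ot_O\kappa$ is. After factoring out the $O$-torsion, the components $\Lambda_n$ are free of finite rank. For a graded one-sided ideal $I$ of $\Lambda\ot_OF$, the module $I_n\cap\Lambda_n$ is a direct summand of $\Lambda_n$, of rank $\dim_FI_n$. So the image of $I\cap\Lambda$ in $\Lambda\ot_O\kappa$ has the same Hilbert function as $I$, and strict inclusions are preserved. The ascending chain condition on graded one-sided ideals implies the noetherian property, which proves the claim.

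(i) Given a field $F\supseteq k$, choose a valuation ring $O$ of $F$ that dominates the local ring of $R$ at a maximal ideal. Apply the claim to $A_R\ot_RO$. The Hilbert function of $A$ is bounded above by that of a closed fibre.

(ii) A noetherian connected algebra is finitely presented, so $A=A_R\ot_Rk$ for a finite field $R$. Every field $F\supseteq k$ has a valuation ring $O\supseteq k$ with residue field $k$. By the claim, $A\ot F$ is noetherian. Faithfully flat descent now shows that $A_R$ is stably noetherian.

(iii) Choose homogeneous algebra generators $z_i$ of the centre, and homogeneous generators $a_0=1,a_1,\dots,a_s$ of $A$ over the centre. Define $A_R$ by the relations that make the $z_i$ central and express each product $a_ja_l$ as a combination of $a_0,\dots,a_s$ with coefficients in $R[z_1,z_2,\dots]$.
\end{proof}

\begin{theorem}\label{th:main}
Let $E=AB=BA$ be a factorization over any field. If one factor has noetherian reduction and the other has finite reduction, then $E$ has noetherian reduction. In particular, $E$ is stably noetherian.
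\end{theorem}

\begin{proof}
Choose suitable models $A_R$ and $B_R$ over the same ring, with generators of degree at most $m$. Let $u$ and $v$ be monomials of degrees $i,j\leq m$ in the generators of $A_R$ and $B_R$, respectively. In $E$ there are relations
\[
vu=\sum\lambda_{u',v'}u'v',\qquad uv=\sum\mu_{u',v'}v'u',
\]
where $u'$ and $v'$ are monomials of the same degrees as $u$ and $v$. Enlarge $R$ so that it contains these finitely many coefficients. Let $E_R$ be the quotient of the free product of $A_R$ and $B_R$ by these relations. It is a model of $E$.

In $E_R$, the images of $(A_R)_i$ and $(B_R)_j$ permute for $i,j\leq m$, and hence for all $i,j$. So every closed fibre of $E_R$ is a factorization whose factors are quotients of closed fibres of $A_R$ and $B_R$. It has polynomial growth, and it is stably noetherian by \thref{finite}. The last assertion follows from \leref{reduction}.
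\end{proof}

\begin{theorem}\label{th:wreath}
Let $(A,X,\psi,\zeta,\sigma)$ be a wreath of Ore type. If one of the algebras $A$ and $X$ has noetherian reduction and the other has finite reduction, then $A\#_{\psi,\zeta,\sigma}X$ is stably noetherian. If the wreath is homogeneous, then $A\#_{\psi,\zeta,\sigma}X$ again has noetherian reduction.
\end{theorem}

\begin{proof}
Let $E$ be the wreath product. By \eqref{eq:gr} and \thref{main}, $\gr E$ is stably noetherian, and therefore so is $E$.

Now assume that the wreath is homogeneous. The proof of \thref{main} gives a model of $\gr E$ with finitely many bihomogeneous generators and relations. View the generators as elements of $E$. A relation $\rho$ of bidegree $(i,j)$ takes a value in $A\ot X_{<j}$, of total degree $i+j$. This is also the value of a noncommutative polynomial $\rho'$ in the generators, of total degree $i+j$ and of $X$-degree less than $j$. After enlarging $R$, the relations $\rho-\rho'$ define a model of $E$. If we filter one of its closed fibres by $X$-degree, the associated graded algebra is a quotient of a closed fibre of the model of $\gr E$. So the closed fibres are stably noetherian of polynomial growth.
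\end{proof}

\section{Regular algebras}\label{se:regular}
Homological properties do not pass to quotients, so we now need more precise models.

\begin{definition}
A connected algebra $A$ has \emph{regular reduction} if it has a model $A_R$ with projective homogeneous components, such that $A_R\ot_Rk\cong A$, and such that the closed fibres have finite global dimension and are finite over their centres.
\end{definition}

Polynomial rings have regular reduction. So do the skew polynomial rings with relations $x_jx_i=q_{ij}x_ix_j$, because the parameters $q_{ij}\in R^\times$ become roots of unity in every closed fibre. Further examples are the enveloping algebras of finite dimensional positively graded Lie algebras, and the planes
\begin{equation}\label{eq:plane}
k\langle y_1,y_2\rangle/(y_2y_1-p_{12}y_1y_2-p_{11}y_1^2),\qquad p_{12}\neq0.
\end{equation}
In each case the usual presentation gives the model, and the closed fibres are well known to be finite over their centres.

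\begin{proposition}\label{pr:regular}
An algebra $A$ with regular reduction is a stably noetherian, Auslander regular, Cohen-Macaulay domain. In particular, it is Artin-Schelter regular.
\end{proposition}

\begin{proof}
By \leref{reduction}, $A$ is stably noetherian. Let $O$ be a valuation ring of $k$ that dominates the local ring of $R$ at a maximal ideal, and let $\kappa$ be its residue field. Put $\Lambda=A_R\ot_RO$ and $\ov\Lambda=A_R\ot_R\kappa$. \thref{sz} applies to $\ov\Lambda$; let $d$ be its global dimension. Every nonzero homogeneous element of $A$ has a scalar multiple in $\Lambda$ with nonzero image in the domain $\ov\Lambda$. Hence $A$ is a domain.

Let $N\neq0$ be a finitely generated graded $A$-module, on either side. The $\Lambda$-submodule $N_O$ spanned by a finite set of homogeneous generators has $O$-free components. So $\ov N=N_O\ot_O\kappa$ has the same Hilbert function as $N$. Applying Nakayama's lemma in each degree, we lift the minimal free resolution of $\ov N$, step by step, to a resolution of $N_O$ by finitely generated free graded $\Lambda$-modules. Thus $\pd N\leq d$. In each internal degree $n$, the dual complex consists of free $O$-modules of finite rank, and semicontinuity gives
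\[
\dim_k\Ext^i_A(N,A)_n\leq\dim_\kappa\Ext^i_{\ov\Lambda}(\ov N,\ov\Lambda)_n.
\]
Since $\ov\Lambda$ is Auslander regular and Cohen-Macaulay, it follows that
\[
j(N)\geq d-\GK N,\qquad \GK\Ext^i_A(N,A)\leq d-i.
\]
These two inequalities, used on both sides, imply the Auslander condition.

The double $\Ext$ spectral sequence gives a finite filtration of $N$ by subquotients of the modules $\Ext^i_A(\Ext^i_A(N,A),A)$ with $i\geq j(N)$. Hence $\GK N\leq d-j(N)$. As $\GK A=\GK\ov\Lambda=d$, the algebra $A$ is Cohen-Macaulay.
\end{proof}

\begin{theorem}\label{th:regular}
Let $A$ and $X$ have regular reduction.
\begin{itemize}
\item[(i)] Every twisted tensor product $A\#_\psi X$ with admissible $\psi$ has regular reduction.
\item[(ii)] The wreath product of every wreath $(A,X,\psi,\zeta,\sigma)$ of Ore type is a noetherian, Auslander regular domain.
\end{itemize}
\end{theorem}

\begin{proof}
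(i) We may regard $A_R$ and $X_R$ as subrings of $E=A\#_\psi X$. Enlarge $R$ as in the proof of \thref{main}, so that their homogeneous components permute. Then $E_R=A_RX_R$ is a subring, and both multiplication maps
\[
A_R\ot_RX_R\longrightarrow E_R\longleftarrow X_R\ot_RA_R
\]
are bijective. The finitely presented algebra constructed in that proof is a quotient of $A_R\ot_RX_R$ as an $R$-module, so it is isomorphic to $E_R$. Thus $E_R$ is a model with projective components, and $E_R\ot_Rk=E$.

Each closed fibre $\ov E$ is an admissible twisted tensor product of closed fibres $\ov A$ and $\ov X$, over a finite field $k_0$. By \thref{finite}, it is noetherian and PI. Moreover, $\ov E$ is free as a right $\ov A$-module. The ideal $\ov E\,\ov A_{>0}$ is two-sided, and $\ov E\ot_{\ov A}k_0=\ov E/\ov E\,\ov A_{>0}\cong\ov X$. By change of rings,
\[
\pd_{\ov E}k_0\leq\pd_{\ov X}k_0+\pd_{\ov E}\ov X\leq\pd_{\ov X}k_0+\pd_{\ov A}k_0<\infty.
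\]
So $\ov E$ has finite global dimension, and it is finite over its centre by \thref{sz}.

(ii) By (i), \eqref{eq:gr} and \prref{regular}, the associated graded algebra has the three properties. They lift along positive filtrations; for Auslander regularity see \cite{bj}.
\end{proof}

\section{Applications and examples}\label{se:examples}
\subsection{Permutable subspaces}
Our first application involves no grading and no freeness assumption.

\begin{corollary}\label{co:perm}
Let $E$ be an algebra over a field $k$, generated by finite dimensional subspaces $V_1,\dots,V_r$. Assume that each $V_i$ consists of commuting elements, and that $V_iV_j=V_jV_i$ for all $i,j$. Then $E$ is stably noetherian. If $k$ is finite, then $E$ is a PI algebra.
\end{corollary}

\begin{proof}
Put $W_s=V_1+\dots+V_s$ and $A(s)=\bigoplus_nW_s^nt^n\subseteq E[t]$. Since $W_sV_{s+1}=V_{s+1}W_s$, the algebra
\[
\bigoplus_{i,j}W_s^iV_{s+1}^j\,t^iu^j\subseteq E[t,u]
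\]
is a factorization. Its factors are $A(s)$ and a commutative connected algebra, and it maps onto $A(s+1)$ when we set $u=t$. By induction, \thref{main} shows that $A(r)$ has noetherian reduction. If $k$ is finite, \thref{finite} shows in the same way that $A(r)$ is PI. Finally, $E$ is a quotient of $A(r)$.
\end{proof}

\subsection{Twisted tensor products of polynomial rings}
Combining \prref{regular} and \thref{regular}, we obtain the following case of the Artin-Schelter conjecture.

\begin{corollary}
Let $E$ be obtained from polynomial rings, skew polynomial rings and the planes \eqref{eq:plane} by finitely many admissible twisted tensor products, bracketed in any way. Then $E$ is a noetherian Artin-Schelter regular domain, and it is Auslander regular and Cohen-Macaulay. Over a finite field, $E$ is finite over its centre.
\end{corollary}

\begin{proof}
The algebra $E$ has regular reduction, so the first statement is \prref{regular}. Over a finite field, $E$ is a scalar extension of the unique closed fibre of its model.
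\end{proof}

This covers the noncommutative products of Euclidean spaces of \cite{dl}. It also shows, without using their classification, that the double extensions of \cite{zz2} are noetherian domains.

\subsection{Double Ore extensions}
A double extension $E=A_P[y_1,y_2;\sigma,\delta,\tau]$ in the sense of \cite{zz1} is generated over $A$ by two elements with
\[
y_2y_1-p_{12}y_1y_2-p_{11}y_1^2\ \in\ Ay_1+Ay_2+A=y_1A+y_2A+A,\qquad p_{12}\neq0.
\]
It is a free left $A$-module on the monomials $y_1^iy_2^j$. Suppose that $E$ is a connected algebra, that $A$ is a connected graded subalgebra, and that $y_1$ and $y_2$ are homogeneous of the same positive degree. Let $X$ be the plane \eqref{eq:plane}, with its generators in that degree. Filtering $E$ by the degree in $y_1,y_2$, we see that it is the wreath product of a homogeneous wreath $(A,X)$ of Ore type. The same holds, with $X=k[y]$, for a graded Ore extension by an automorphism and a skew derivation. So \leref{reduction} and \thref{wreath} give the following answer to the question of Zhang and Zhang.

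\begin{corollary}
A graded double extension of $A$ as above is noetherian whenever $A$ has noetherian reduction. This is the case in each of the following situations:
\begin{itemize}
\item[(i)] $k=\ov{\mathbb F}_p$, and $A$ is noetherian of polynomial growth;
\item[(ii)] $A$ is finite over its centre;
\item[(iii)] $A$ is obtained from an algebra as in {\rm(i)} or {\rm(ii)} by finitely many graded Ore extensions and double extensions of the above kind.
\end{itemize}
In particular, over any field, every iterated graded double extension of $k$ with generators of degree one is noetherian.
\end{corollary}

\subsection{Smash products}
Let $H$ be a Hopf algebra with bijective antipode $S$. Let $A$ be a right $H$-comodule algebra and $B$ a right $H$-module algebra. The generalized smash product $A\#B$ is the twisted tensor product defined by
\[
\psi(b\ot a)=a_{\langle0\rangle}\ot b\cdot a_{\langle1\rangle},\qquad
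\psi^{-1}(a\ot b)=b\cdot S^{-1}(a_{\langle1\rangle})\ot a_{\langle0\rangle}.
\]
If $A$ and $B$ are connected algebras, and the coaction and the action preserve degrees, then $\psi$ is admissible. Thus \thref{main} and \thref{regular} apply, with no finiteness condition on $H$.

\begin{corollary}
In this situation, $A\#B$ is noetherian if $A$ and $B$ are finite over their centres. If $A$ and $B$ are polynomial rings, it is an Auslander regular, Cohen-Macaulay domain.
\end{corollary}

\subsection{The hypotheses on the twisting map}
Bijectivity cannot be omitted. The algebra $k\langle x,y\rangle/(yx)$ is a twisted tensor product of $k[x]$ and $k[y]$ along a map that respects both gradings. It is not noetherian, since it contains the infinite direct sum of the left ideals $k[x]xy^j$.

Nor is it enough that $\psi$ be bijective and preserve the total degree. Let $E=k\langle u,v\rangle/(uv)$, which is the same algebra. Take $\lambda\in k\setminus\{0,1\}$, and put $x=u+v$ and $y=u+\lambda v$. For $i+j=n$ we have
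\[
x^iy^j=\sum_{a=0}^n\lambda^{\max(a-i,0)}v^au^{n-a},\qquad
y^jx^i=\sum_{a=0}^n\lambda^{\min(a,j)}v^au^{n-a}.
\]
Subtracting consecutive rows makes both coefficient matrices triangular, up to the order of the rows, with nonzero diagonal. So both families are bases of $E_n$. Hence this non-noetherian algebra is a twisted tensor product of $k[x]$ and $k[y]$ along a bijective map that preserves the total degree.

\begin{thebibliography}{99}
\bibitem{as} M. Artin and W. Schelter, Graded algebras of global dimension 3, {\sl Adv. Math.} {\bf 66} (1987), 171--216.
\bibitem{asz} M. Artin, L. W. Small and J. J. Zhang, Generic flatness for strongly Noetherian algebras, {\sl J. Algebra} {\bf 221} (1999), 579--610.
\bibitem{atv1} M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in ``The Grothendieck Festschrift'', Vol. I, Birkh\"auser, 1990, 33--85.
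\bibitem{bj} J.-E. Bj\"ork, The Auslander condition on Noetherian rings, in {\sl Lecture Notes in Math.} {\bf 1404}, Springer, 1989, 137--173.
\bibitem{bc} D. Bulacu and S. Caenepeel, Monoidal ring and coring structures obtained from wreaths and cowreaths, arXiv:1302.5626.
\bibitem{csv} A. \v Cap, H. Schichl and J. Van\v zura, On twisted tensor products of algebras, {\sl Comm. Algebra} {\bf 23} (1995), 4701--4735.
\bibitem{ch} Z. Chatzidakis and E. Hrushovski, An invariant for difference field extensions, {\sl Ann. Fac. Sci. Toulouse Math.} {\bf 21} (2012), 217--234.
\bibitem{dfo} Yu. A. Drozd, V. M. Futorny and S. A. Ovsienko, Harish-Chandra subalgebras and Gelfand-Zetlin modules, in ``Finite dimensional algebras and related topics'', Kluwer, 1994, 79--93.
\bibitem{dl} M. Dubois-Violette and G. Landi, Noncommutative products of Euclidean spaces, {\sl Lett. Math. Phys.} {\bf 108} (2018), 2491--2513.
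\bibitem{ew} P. Etingof and C. Walton, Finite dimensional Hopf actions on algebraic quantizations, {\sl Algebra Number Theory} {\bf 10} (2016), 2287--2310.
\bibitem{fj} E. Formanek and A. V. Jategaonkar, Subrings of Noetherian rings, {\sl Proc. Amer. Math. Soc.} {\bf 46} (1974), 181--186.
\bibitem{gr} M. Gromov, Groups of polynomial growth and expanding maps, {\sl Publ. Math. IH\'ES} {\bf 53} (1981), 53--78.
\bibitem{kr} R. Krishnamoorthy, Correspondences without a core, {\sl Algebra Number Theory} {\bf 12} (2018), 1173--1214.
\bibitem{ls} S. Lack and R. Street, The formal theory of monads II, {\sl J. Pure Appl. Algebra} {\bf 175} (2002), 243--265.
\bibitem{le} T. Levasseur, Some properties of non-commutative regular graded rings, {\sl Glasgow Math. J.} {\bf 34} (1992), 277--300.
\bibitem{mr} J. C. McConnell and J. C. Robson, ``Noncommutative Noetherian rings'', revised edition, Amer. Math. Soc., 2001.
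\bibitem{szl} Y. Shen, G.-S. Zhou and D.-M. Lu, Nakayama automorphisms of twisted tensor products, {\sl J. Algebra} {\bf 504} (2018), 445--478.
\bibitem{sz} J. T. Stafford and J. J. Zhang, Homological properties of (graded) Noetherian PI rings, {\sl J. Algebra} {\bf 168} (1994), 988--1026.
\bibitem{tr} V. I. Trofimov, Graphs with polynomial growth, {\sl Math. USSR Sbornik} {\bf 51} (1985), 405--417.
\bibitem{vdb} M. Van den Bergh, Non-commutative $\mathbb P^1$-bundles over commutative schemes, {\sl Trans. Amer. Math. Soc.} {\bf 364} (2012), 6279--6313.
\bibitem{ve} A. P. Veselov, Growth and integrability in the dynamics of mappings, {\sl Comm. Math. Phys.} {\bf 145} (1992), 181--193.
\bibitem{zz1} J. J. Zhang and J. Zhang, Double Ore extensions, {\sl J. Pure Appl. Algebra} {\bf 212} (2008), 2668--2690.
\bibitem{zz2} J. J. Zhang and J. Zhang, Double extension regular algebras of type (14641), {\sl J. Algebra} {\bf 322} (2009), 373--409.
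\end{thebibliography}
\end{document}
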